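\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[mathcal]{eucal}
\usepackage{hyperref}
\usepackage{cleveref}

\def\on{\operatorname}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\map}{map}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title{Spherical monadic adjunctions without the Barr--Beck theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Christ's characterization of spherical monadic adjunctions of stable $\infty$-categories, including its sharpening by Okitani: such an adjunction is spherical as soon as its twist functor is an equivalence. The proof rests on the observation that, for any adjunction of stable $\infty$-categories, a single bifunctor measures how far both the twist and the cotwist are from being fully faithful. Monadicity enters only through the bar resolution.
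\end{abstract}

\tableofcontents

\section*{Introduction}

Spherical functors grew out of the spherical objects of Seidel and Thomas \cite{ST01}, and were developed by Anno and Logvinenko \cite{AL17} as a source of autoequivalences of enhanced triangulated categories. We work with their $\infty$-categorical version \cite{DKSS24}. An adjunction $F:\D\leftrightarrow\C:G$ of stable $\infty$-categories, with unit $u$ and counit $cu$, comes with
\begin{itemize}
\item the \textit{twist functor} $T_\D=\on{cof}(\id_\D\xrightarrow{u}GF)$ and
\item the \textit{cotwist functor} $T_\C=\on{fib}(FG\xrightarrow{cu}\id_\C)$.
\end{itemize}
It is called \textit{spherical} if both are equivalences.

The twist depends only on the monad $GF$. When $\C$ is the $\infty$-category of modules over this monad, one can ask which property of the monad makes the cotwist invertible too. Building on a discussion of Segal \cite[Section 3.2]{Seg18}, Christ \cite[Theorem 4.1]{Chr23} proved the equivalence of the first two conditions below. Okitani \cite[Theorem 6.2 and Appendix A]{Oki26} then showed that the relation $T_\D u\simeq uT_\D$ is automatic, which adds the third.

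\begin{introthm}[\Cref{mainthm}]\label{thm1}
Let $M$ be a monad with unit $u$ on a stable $\infty$-category $\D$, and put $T_\D=\on{cof}(u)$. The following are equivalent.
\begin{enumerate}
\item $T_\D$ is an equivalence and $T_\D u\simeq uT_\D$.
\item The monadic adjunction $F:\D\leftrightarrow\on{LMod}_M(\D):G$ is spherical.
\item $T_\D$ is an equivalence.
\end{enumerate}
\end{introthm}

The difficulty is to invert the cotwist. Christ regards $T_\C$ as a functor over $\D$ between the monadic functors $T_\D G$ and $G$, and applies Lurie's Barr--Beck theorem together with the resulting comparison criterion \cite[4.7.3.5, 4.7.3.16]{HA}. For this, the equivalence $GT_\C\simeq T_\D G$ has to be compatible with the units, which is the role of the relation $T_\D u\simeq uT_\D$. A compatibility of this kind is established for all adjunctions by Abell\'an and G\"odicke \cite[Section 2]{AG26}.

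The proof given here needs neither the Barr--Beck theorem, nor the comparison criterion, nor any such compatibility. For $x\in\C$ and $d\in\D$, consider the pullback of mapping spectra
\begin{equation}\label{defN}
N(x,d)=\map_\D(Gx,d)\times_{\map_\D(Gx,GFd)}\map_\C(x,Fd)\,,
\end{equation}
formed along composition with $u_d$ and along $G$. We show in \Cref{keyprop} that, for any adjunction of stable $\infty$-categories,
\begin{align*}
T_\D\text{ is fully faithful}&\iff N(F(-),-)\simeq 0\,,\\
T_\C\text{ is fully faithful}&\iff N(-,G(-))\simeq 0\,.
\end{align*}
If $T_\D$ is an equivalence, then $N(-,d)$ thus vanishes on free modules, and by the bar resolution on all modules. So $T_\C$ is fully faithful. It is essentially surjective because every module $x$ is the cofiber of $T_\C x\to FGx$, and both terms lie in its image.

We obtain $N$ as a mapping spectrum in the $\infty$-category glued from $\D$ and $\C$. The idea of studying sphericalness there comes from the $4$-periodic semiorthogonal decompositions of Halpern-Leistner and Shipman \cite{HLS16}; see also \cite[Section 2.5]{DKSS24}. The vanishing of $N$ is the semiorthogonality that occurs in $4$-periodicity, and it appears in Christ's proof of the 2/4 property \cite[Section 2.3]{Chr23}. If $F$ has a left adjoint, it is one of the conditions comparing the two adjoints of $F$ in \cite{AL17,Kuz19}. In the presence of both adjoints, Hochenegger and Meachan \cite{HM20} study the subcategory on which such a condition holds. We use none of the results of these papers, and assume no further adjoints. The short deduction of condition 1 from condition 2 is Christ's, and is included for completeness.

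\section{Preliminaries}

\subsection{Stable \texorpdfstring{$\infty$}{infinity}-categories and twist functors}

We use the basic theory of stable $\infty$-categories from \cite[Chapter 1]{HA} and write $\map$ for mapping spectra. Adjoint functors between stable $\infty$-categories are exact, and hence so are the twist and the cotwist. An exact functor is fully faithful if and only if it induces equivalences on mapping spectra. In that case its essential image is closed under cofibers.

The following fact is well known; compare \cite[Lemma 2.2]{Chr23}.

\begin{lemma}\label{splitlem}
For any adjunction $F:\D\leftrightarrow\C:G$ of stable $\infty$-categories, we have $FT_\D\simeq T_\C F$ and $T_\D G\simeq GT_\C$.
\end{lemma}

\begin{proof}
If $r\circ s\simeq\id$ in a stable $\infty$-category, then $\on{cof}(s)\simeq\on{fib}(r)$. Apply this to the triangle identities $(cu\,F)\circ(Fu)\simeq\id_F$ and $(G\,cu)\circ(uG)\simeq\id_G$.
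\end{proof}

\subsection{Monadic adjunctions}

Let $M$ be a monad on $\D$, that is, an associative algebra in $\on{Fun}(\D,\D)$. Its monadic adjunction $F:\D\leftrightarrow\on{LMod}_M(\D):G$ consists of the free module functor and the forgetful functor. We have $GF\simeq M$, and the unit of the adjunction is the unit of $M$. We need two standard facts.
\begin{enumerate}
\item[(M1)] If $\D$ is stable and $M$ is exact, then $\on{LMod}_M(\D)$ is stable \cite[7.1.1.4]{HA}.
\item[(M2)] Every module $x$ is the colimit of a simplicial object $x_\bullet$ consisting of free modules, and $G$ preserves this colimit. This is the bar resolution $x_n=(FG)^{n+1}x$, whose augmentation to $x$ splits after applying $G$; see \cite[4.7.2.7, 4.7.3.14]{HA}.
\end{enumerate}

\section{Full faithfulness of the twist functors}

In this section, $F:\D\leftrightarrow\C:G$ is an arbitrary adjunction of stable $\infty$-categories.

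\begin{construction}\label{glue}
Let $\V=\on{Fun}(\Delta^1,\D)\times_\D\C$ be the fiber product of the target functor and $G$. Its objects are the triples $(d,x,f)$ with $d\in\D$, $x\in\C$ and $f:d\to Gx$. We omit $f$ if $d$ or $x$ is zero. Since $G$ is exact, $\V$ is stable, and fibers and cofibers are formed componentwise. The usual description of morphisms in an arrow category gives a natural equivalence
\begin{equation}\label{mapV}
\map_\V\big((d,x,f),(d',x',f')\big)\simeq\map_\D(d,d')\times_{\map_\D(d,Gx')}\map_\C(x,x')\,,
\end{equation}
where the two legs are $a\mapsto f'\circ a$ and $b\mapsto G(b)\circ f$. Define exact functors $L:\D\to\V$ and $R:\C\to\V$ by
\[
Ld=(d,Fd,u_d)\,,\qquad Rx=(Gx,x,\id_{Gx})\,.
\]
The second leg in \eqref{mapV} is an equivalence if $f=u_d$, and the first is an equivalence if $f'=\id$. So the projections induce equivalences
\begin{equation}\label{mapLR}
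\map_\V\big(Ld,(d',x',f')\big)\simeq\map_\D(d,d')\,,\qquad
\map_\V\big((d,x,f),Rx'\big)\simeq\map_\C(x,x')\,.
\end{equation}
In particular, $L$ and $R$ are fully faithful. Comparing \eqref{mapV} with \eqref{defN}, we also see that
\[
\map_\V(Rx,Ld)\simeq N(x,d)\,.
\]
\end{construction}

\begin{proposition}\label{keyprop}
For $e,d\in\D$ and $x,y\in\C$, there are fiber sequences
\begin{gather*}
N(Fe,d)\longrightarrow\map_\D(e,d)\xrightarrow{\;T_\D\;}\map_\D(T_\D e,T_\D d)\,,\\
N(x,Gy)\longrightarrow\map_\C(x,y)\xrightarrow{\;T_\C\;}\map_\C(T_\C x,T_\C y)\,.
\end{gather*}
\end{proposition}

\begin{proof}
There are natural transformations $(u,\id):L\to RF$ and $(\id,cu):LG\to R$, the latter by the triangle identity. Complete them to fiber sequences of exact functors
\[
J\to L\to RF\,,\qquad LG\to R\to K\,.
\]
Computing componentwise, we find $J\simeq(T_\D[-1],0)$ and $K\simeq(0,T_\C[1])$. By \eqref{mapV}, the projection to $\D$ is fully faithful on objects of the form $(d,0)$, and the projection to $\C$ is fully faithful on objects of the form $(0,x)$. So $J$ and $K$ induce the same maps on mapping spectra as $T_\D$ and $T_\C$, up to equivalence.

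Naturality of $J\to L$ and of $R\to K$ gives commutative squares
\[
\begin{tikzcd}
\map_\D(e,d)\arrow[r,"L"]\arrow[d,"J"'] & \map_\V(Le,Ld)\arrow[d]\\
\map_\V(Je,Jd)\arrow[r] & \map_\V(Je,Ld)
\end{tikzcd}
\qquad\quad
\begin{tikzcd}
\map_\C(x,y)\arrow[r,"R"]\arrow[d,"K"'] & \map_\V(Rx,Ry)\arrow[d]\\
\map_\V(Kx,Ky)\arrow[r] & \map_\V(Rx,Ky)\,.
\end{tikzcd}
\]
The top maps are equivalences because $L$ and $R$ are fully faithful. The bottom maps are equivalences because, by \eqref{mapLR}, their cofibers are
\[
\map_\V(Je,RFd)\simeq\map_\C(0,Fd)\simeq0\,,\qquad
\map_\V(LGx,Ky)\simeq\map_\D(Gx,0)\simeq0\,.
\]
In each square the two vertical maps therefore have the same fiber. The fibers of the right vertical maps are $\map_\V(RFe,Ld)\simeq N(Fe,d)$ and $\map_\V(Rx,LGy)\simeq N(x,Gy)$, respectively.
\end{proof}

\section{Spherical monadic adjunctions}

By $T_\D u\simeq uT_\D$ we mean that some equivalence of functors $T_\D M\simeq MT_\D$ carries $T_\D u$ to $uT_\D$. This relation occurs in the proof only as a conclusion, so the theorem also holds if it is read in a weaker sense, for instance pointwise.

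\begin{theorem}\label{mainthm}
Let $M$ be a monad with unit $u$ on a stable $\infty$-category $\D$, and put $T_\D=\on{cof}(u)$. The following are equivalent.
\begin{enumerate}
\item $T_\D$ is an equivalence and $T_\D u\simeq uT_\D$.
\item The monadic adjunction $F:\D\leftrightarrow\on{LMod}_M(\D):G$ is spherical.
\item $T_\D$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\C=\on{LMod}_M(\D)$. Condition 1 trivially implies condition 3.

Assume condition 3. The functor $M$ is exact, being an extension of $T_\D$ by $\id_\D$, so $\C$ is stable by (M1). To obtain condition 2, we must show that $T_\C$ is an equivalence.

\textit{Full faithfulness.} Fix $d\in\D$. By the first sequence of \Cref{keyprop}, the functor $N(-,d)$ vanishes on free modules. Let $x$ be any module and write $x\simeq\on{colim}x_\bullet$ as in (M2). Since $G$ preserves this colimit, each of the three terms in \eqref{defN} turns it into a limit. Hence
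\[
N(x,d)\simeq\lim N(x_\bullet,d)\simeq0\,.
\]
By the second sequence of \Cref{keyprop}, $T_\C$ is fully faithful.

\textit{Essential surjectivity.} Every $x\in\C$ is the cofiber of $T_\C x\to FGx$, and $FGx\simeq T_\C FT_\D^{-1}Gx$ by \Cref{splitlem}. The essential image of the fully faithful exact functor $T_\C$ is closed under cofibers, so it contains $x$. This proves condition 2.

Finally, assume condition 2, so that $T_\D$ and $T_\C$ are equivalences. The functor $T_\D G$ has the left adjoint $FT_\D^{-1}$, with unit $T_\D uT_\D^{-1}$. The functor $GT_\C$ has the left adjoint $T_\C^{-1}F$, with unit $u$. As $T_\D G\simeq GT_\C$ by \Cref{splitlem}, uniqueness of adjoints gives an equivalence $T_\D MT_\D^{-1}\simeq M$ carrying $T_\D uT_\D^{-1}$ to $u$. Precomposing with $T_\D$ yields condition 1.
\end{proof}

\begin{remark}
The same proof shows that an adjunction of stable $\infty$-categories with invertible twist is spherical whenever $\C$ is generated from the image of $F$ by colimits that $G$ preserves. This covers the stable Kleisli adjunctions of \cite[Section 1.4]{Chr23}. For these, finite colimits suffice and the bar resolution is not needed.
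\end{remark}

\end{document}
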